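\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pot}{\operatorname{Pot}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\FF}{\mathcal{F}}

\title{Non-degenerate Potentials over Division Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This paper answers the question, asked by Geuenich and Labardini-Fragoso, of whether every skew-symmetrizable matrix has a species realization with a non-degenerate potential. For matrices of order $n$ the answer is affirmative if and only if $n\leq 5$. The realizations are built from non-commutative division algebras, and they exist in any order under a parity condition on the skew-symmetrizer. The counterexample of order six excludes arbitrary division rings, with no base field assumed; a second one excludes finite-dimensional semisimple algebras. Finally, we show that all matrices with weights in a given set can be realized if and only if the product of any two of these weights is a square.
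\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Derksen, Weyman and Zelevinsky \cite{3} proved that, over an uncountable field, every $2$-acyclic quiver has a non-degenerate potential. In order to reach skew-symmetrizable matrices, several authors have replaced the quiver by a bimodule over a product of algebras; see \cite{1,2,4,6,7,9}. Geuenich and Labardini-Fragoso ask in \cite[Question 2.23]{6} whether a mutation theory can be set up in which every skew-symmetrizable matrix $B=(b_{ij})$ has a species realization with a non-degenerate potential. This is known when the entries $d_i$ of a skew-symmetrizer are pairwise coprime \cite{7}. Bautista and L\'opez-Aguayo \cite[Theorem 12.14]{1} prove that a $Z$-free bimodule over an infinite field has potentials which are non-degenerate along any given finite sequence, and L\'opez-Aguayo \cite{8} deduces an affirmative answer when $d_j$ divides $b_{ij}$ for all $i,j$. Recently Fei \cite[Theorems A and E]{4} characterized the bimodules over the fields $\mathbb{C}((t^{1/d_i}))$ having a non-degenerate potential, and realized all matrices obtained from a point by triangular extensions and mutations. Obstructions have been found for particular kinds of vertex rings: with six vertices for group algebras \cite[Section 12]{2}, and with four vertices for cyclic field extensions \cite[Section 3]{6}, \cite{4}.

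Here we allow all division rings, as the question does. We prove that \emph{every skew-symmetrizable matrix of order at most five has a species realization with a non-degenerate potential, and that in every order $n\geq 6$ some matrix has none} (Theorem \ref{main}). The negative statement applies to any theory in which mutation forms the composite bimodules, dualizes the bimodules at the mutated vertex, and cancels mutually dual summands. All the theories cited above are of this kind.

The paper is arranged as follows. In Section \ref{s2}, we define mutation of potentials over an arbitrary separable algebra $E$, with no condition on its bases. In Section \ref{s3}, we give a necessary and sufficient condition for an $E$-$E$-bimodule to have non-degenerate potentials. This contains \cite[Theorem 12.14]{1} and extends Fei's criterion; these two sections are preparatory, and their methods come from \cite{3,4,9}. In Section \ref{s4}, we construct a family of division algebras which realizes every matrix satisfying a parity condition (Theorem \ref{real}). The condition holds for the matrices of \cite{1,7,8} and for all matrices of order at most five. In Section \ref{s5}, we isolate a property that any realization with a non-degenerate potential must have. In Section \ref{s6}, we give two matrices of order six for which it fails, one for division rings and one for finite-dimensional semisimple algebras. Finally, in Section \ref{s7}, we determine the sets of weights for which every matrix can be realized. We do not settle the corresponding question for each individual skew-symmetrizer; see Remark \ref{open}.

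\section{Premutations and splitting}\label{s2}
In this section and the next, $F$ is a field and $E=\prod_{i=1}^nE_i$ is a finite-dimensional separable $F$-algebra, so $E^e=E\otimes_FE^{op}$ is semisimple. The identity of $E_i$ is $e_i$. Bimodules are finite-dimensional with $F$ acting centrally, and unadorned tensor products are over $E$. Since $E$ is a symmetric algebra, both one-sided duals of a bimodule $N$ are isomorphic to $N^*=\Hom_F(N,F)$.

We write $M_{ij}=e_iMe_j$, and $M$ will always denote a bimodule with $M_{ii}=0$ for all $i$. It is \emph{$2$-acyclic} if, for all $i,j$, one of $M_{ij}$, $M_{ji}$ is zero. As in \cite{1}, we put $\FF_E(M)=\prod_{m\geq0}M^{\otimes m}$.

\begin{definition}
A \emph{potential} is an element of $\FF_E(M)^{\geq2}$. Two potentials are \emph{cyclically equivalent} if their difference is in the closed span of the commutators. The cyclic equivalence classes form a vector space $\prod_{m\geq2}\Pot_m(M)$, where $\Pot_m(M)$ is a quotient of $M^{\otimes m}$. The pairs $(M,P)$ and $(M',P')$ are \emph{right-equivalent} if some isomorphism of topological algebras $\FF_E(M)\to\FF_E(M')$ fixes $E$ and sends $P$ to a potential cyclically equivalent to $P'$.
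\end{definition}

For bimodules $U,V$, let $\langle U,V\rangle$ be the quotient of $U\otimes V$ by the span of the elements $sw-ws$, with $s\in E$ and $w\in U\otimes V$. As $E^e$ is semisimple, we have isomorphisms
$$\langle U,V\rangle= U\otimes_{E^e}V\cong\Hom_{E^e}(U^*,V),$$
natural in $U$ and $V$. We call $W\in\langle U,V\rangle$ \emph{perfect} if it corresponds to an isomorphism $U^*\to V$. In that case, for every bimodule $N$,
\begin{equation}\label{perfect}
\begin{aligned}
\langle U,N\rangle&=\{(1\otimes f)W: f\in\Hom_{E^e}(V,N)\},\\
\langle N,V\rangle&=\{(g\otimes 1)W: g\in\Hom_{E^e}(U,N)\}.
\end{aligned}
\end{equation}

The following result is essentially known (see \cite{9}, and \cite[Theorem 11.4]{1}). We include a short proof, modelled on that of \cite[Theorem 4.6]{3}.

\begin{theorem}[Splitting Theorem]\label{split}
Let $P$ be a potential in $\FF_E(M)$. There are a decomposition $M=U\oplus V\oplus M'$, a perfect element $W\in\langle U,V\rangle$ and a potential $P'\in\FF_E(M')^{\geq3}$ such that $P$ is right-equivalent to $W+P'$.
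\end{theorem}

\begin{proof}
Put $U_0=\bigoplus_{i<j}M_{ij}$ and $V_0=\bigoplus_{i>j}M_{ij}$. Up to cyclic equivalence, the quadratic part of $P$ is an element of $\langle U_0,V_0\rangle$, that is, a morphism $U_0^*\to V_0$. Its kernel and image are direct summands. Therefore it is a perfect element $W$ of $\langle U,V\rangle$ for suitable summands $U$ of $U_0$ and $V$ of $V_0$. Choose a complement $M'$ of $U\oplus V$ in $M$.

Suppose that $P$ is cyclically equivalent to $W+P'+H$, with $P'\in\FF_E(M')^{\geq3}$, $H\in\FF_E(M)^{\geq m}$ and $m\geq3$. After rotation, the component of $H$ of degree $m$ is the sum of an element of $(M')^{\otimes m}$, an element of $U\otimes M^{\otimes(m-1)}$ and an element of $M^{\otimes(m-1)}\otimes V$. We move the first into $P'$. By (\ref{perfect}), the other two are cyclically equivalent to $(1\otimes f)W$ and $(g\otimes1)W$, for morphisms $f,g$ with values in $M^{\otimes(m-1)}$. Apply the automorphism which fixes $M'$ and is given by $u\mapsto u-g(u)$ on $U$ and $v\mapsto v-f(v)$ on $V$. It cancels these two terms, and the other changes have degree at least $2m-2\geq m+1$. So we may replace $m$ by $m+1$. The automorphism used is the identity on $M$ modulo degree $m-1$, hence the process converges.
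\end{proof}

We call $(M',P')$ a \emph{reduced part} of $(M,P)$.

Now assume that $M$ is $2$-acyclic, fix $k$ and put $\overline e_k=1-e_k$. The \emph{premutation} of $M$ is
$$\mu_kM=\overline e_kM\overline e_k\oplus Me_kM\oplus(e_kM)^*\oplus{}^*(Me_k),$$
where the last two summands are a right and a left dual, and $Me_kM=Me_k\otimes e_kM$. Any potential $P$ can be rotated into $\overline e_k\FF_E(M)\overline e_k$, and then read as a potential $[P]$ on the first two summands. Take dual bases $\{\alpha,{}^*\alpha\}$ of the projective left module $Me_k$ and $\{\beta,\beta^*\}$ of the projective right module $e_kM$. Fix $\tau\in E_k$ whose reduced trace is $1$ in the centre of every simple factor of $E_k$. We set
$$\mu_kP=[P]+\sum_{\alpha,\beta}[\alpha\tau\beta]\,\beta^*\,{}^*\alpha .$$
The cyclic equivalence class of the sum does not depend on the dual bases, because $\sum{}^*\alpha\otimes\alpha$ and $\sum\beta\otimes\beta^*$ do not. If the characteristic divides the degree of no simple factor, $\tau$ can be taken central and invertible. Rescaling $(e_kM)^*$ then gives the premutation of \cite[Section 8]{1}.

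\begin{definition}
A \emph{mutation} of $(M,P)$ at $k$ is a reduced part of $(\mu_kM,\mu_kP)$. The potential $P$ is \emph{non-degenerate along} $k_1,\ldots,k_l$ if the successive mutations at $k_1,\ldots,k_l$ all have $2$-acyclic bimodules. It is \emph{non-degenerate} if this holds for every finite sequence.
\end{definition}

By Lemma \ref{dict} below, these notions do not depend on the choices made.

\section{Non-degeneracy}\label{s3}
To $M$ we attach the family $x(M)$ of classes
$$x_{ij}=[M_{ij}]-[M_{ji}^*],$$
where $x_{ij}$ lies in the Grothendieck group of $E_i$-$E_j$-bimodules. Tensor products and duals give a product and an involution on classes, and $x_{ji}=-x_{ij}^*$. A class is \emph{positive} if it is the class of a non-zero bimodule, and \emph{negative} if its opposite is positive.

\begin{definition}
A family $x=(x_{ij})$ with $x_{ii}=0$ and $x_{ji}=-x_{ij}^*$ is \emph{coherent} if each $x_{ij}$ is positive, negative or zero. In this case we define $x'=\mu_kx$ by
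\begin{equation}\label{rule}
x'_{ij}=\begin{cases}
-x_{ij}&\text{if }k\in\{i,j\},\\
x_{ij}+x_{ik}x_{kj}&\text{if $x_{ik}$ and $x_{kj}$ are positive},\\
x_{ij}-x_{ik}x_{kj}&\text{if $x_{ik}$ and $x_{kj}$ are negative},\\
x_{ij}&\text{otherwise}.
\end{cases}
\end{equation}
We say that $x$ is \emph{coherent along} $k_1,\ldots,k_l$ if $x$, $\mu_{k_1}x$, \ldots, $\mu_{k_l}\cdots\mu_{k_1}x$ are all coherent.
\end{definition}

If $M$ is $2$-acyclic, then $x(M)$ is coherent and $x(\mu_kM)=\mu_kx(M)$. In Theorem \ref{split} we have $V\cong U^*$, so $x(U\oplus V)=0$. Consequently
\begin{equation}\label{classmut}
x(M')=\mu_kx(M)\quad\text{for every mutation $(M',P')$ of $(M,P)$ at $k$.}
\end{equation}

We will use the following results of \cite{3} on quivers with potentials (QPs).
\begin{enumerate}[(D1)]
\item Every QP is right-equivalent to the direct sum of a trivial and a reduced QP, both unique up to right-equivalence (Theorem 4.6).
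\item Premutation at a vertex lying on no $2$-cycle respects right-equivalence, and commutes with adding a QP which has no arrows at that vertex (Proposition 5.1 and Theorem 5.2).
\item Over an infinite field, given a quiver without loops or $2$-cycles and a finite sequence of its vertices, there is a non-zero polynomial in finitely many coefficients of the potential such that, wherever it does not vanish, no mutation along the sequence has $2$-cycles (Proposition 7.3; Theorem 5.7 takes care of consecutive repetitions).
\end{enumerate}

Let $K$ be an algebraic closure of $F$, and write $E_i\otimes_FK=\prod_{z\in\Omega_i}\End_K(V_z)$. By Morita theory,
$$M\otimes_FK=\bigoplus_{y,z}\Hom_K(V_z,V_y)\otimes_KA_{yz},$$
where the $A_{yz}$ are the arrow spaces of a quiver $Q(M)$ with vertex set $\bigcup_i\Omega_i$. In the same way, $M^{\otimes m}\otimes_FK$ is obtained from the spaces of paths of length $m$. Taking traces on the factors $\End_K(V_z)$ gives isomorphisms
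\begin{equation}\label{trace}
\Pot_m(M)\otimes_FK\cong\Pot_m(Q(M)).
\end{equation}
We denote by $\widehat P$ the potential on $Q(M)$ obtained from $P$.

\begin{lemma}\label{dict}
Let $M$ be $2$-acyclic and let $(M',P')$ be a mutation of $(M,P)$ at $k$. Then $(Q(M'),\widehat{P'})$ is right-equivalent to the QP obtained from $(Q(M),\widehat P)$ by mutating once at each vertex of $\Omega_k$.
\end{lemma}

\begin{proof}
An isomorphism fixing $E$ is the identity on the factors $\Hom_K(V_z,V_y)$, so it induces a right-equivalence of QPs. A perfect element gives a perfect pairing of arrow spaces, that is, a trivial QP. The quiver $Q(\mu_kM)$ arises from $Q(M)$ by adding an arrow $[ab]$ for each path $ab$ through a vertex of $\Omega_k$ and reversing the arrows at $\Omega_k$. Computing with matrix units, the cubic term of $\mu_kP$ becomes
$$\sum_{z\in\Omega_k}\operatorname{tr}(\tau|V_z)\sum_{ab\text{ through }z}[ab]\,b^*a^*,$$
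and all these traces are $1$. There are no arrows inside $\Omega_k$. Hence $(Q(\mu_kM),\widehat{\mu_kP})$ is the result of premutating successively at the vertices of $\Omega_k$. During this process no vertex of $\Omega_k$ lies on a $2$-cycle, so no trivial summand has arrows at $\Omega_k$. By (D1) and (D2), reducing after each step gives the same right-equivalence class as reducing at the end.
\end{proof}

For $E_i=\mathbb{C}((t^{1/d_i}))$, the next theorem is contained in \cite[Theorem A]{4}, where coherence along all sequences is called goodness.

\begin{theorem}\label{crit}
Let $M$ be a $2$-acyclic bimodule.
\begin{enumerate}[(a)]
\item If $F$ is infinite, there is a potential in $\FF_E(M)$ which is non-degenerate along $k_1,\ldots,k_l$ if and only if $x(M)$ is coherent along $k_1,\ldots,k_l$.
\item If $F$ is uncountable, there is a non-degenerate potential in $\FF_E(M)$ if and only if $x(M)$ is coherent along every sequence.
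\end{enumerate}
\end{theorem}

\begin{proof}
Necessity follows from (\ref{classmut}). Suppose that $x(M)$ is coherent along $k_1,\ldots,k_l$. Apply (D3) to $Q(M)$ and the sequence which lists $\Omega_{k_1},\ldots,\Omega_{k_l}$. By (\ref{trace}), we get a non-zero polynomial $T$, with coefficients in $K$, in finitely many of the $F$-coordinates $p_1,p_2,\ldots$ of $\prod_m\Pot_m(M)$. Since $F$ is infinite, there is $P$ with $T(P)\neq0$.

Assume that the first $s-1$ mutations of $(M,P)$ are $2$-acyclic, and let $M'$ be the bimodule after the next one. By Lemma \ref{dict}, $Q(M')$ has no $2$-cycles. Thus $M'_{ij}$ and $(M'_{ji})^*$ have no common simple summand. By (\ref{classmut}), the difference of their classes is positive, negative or zero, so one of them vanishes. Induction on $s$ proves (a).

For (b) we have countably many polynomials $T$. Choose $p_1,p_2,\ldots\in F$ in turn, so that no $T$ becomes identically zero in the remaining variables. At each step only countably many values are excluded. The resulting potential is non-degenerate.
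\end{proof}

\begin{rem}
A $Z$-free bimodule in the sense of \cite{1} is one for which each $M_{ij}$ is a sum of copies of $E_i\otimes_FE_j$. The rule (\ref{rule}) keeps each $x_{ij}$ an integer multiple of $[E_i\otimes_FE_j]$, so coherence is automatic. Thus Theorem \ref{crit} contains \cite[Theorem 12.14]{1} and removes its hypotheses on the bases of the $E_i$.
\end{rem}

\section{Realizations}\label{s4}
Let $B=(b_{ij})$ be an integer matrix of order $n$ with skew-symmetrizer $D=\diag(d_1,\ldots,d_n)$. This means that the \emph{weights} $d_i$ are positive integers and $d_ib_{ij}=-d_jb_{ji}$. We write $i\to j$ when $b_{ij}>0$.

\begin{definition}\label{defreal}
A \emph{realization} of $B$ consists of non-zero semisimple rings $E_1,\ldots,E_n$ and, for each $i\to j$, an $E_i$-$E_j$-bimodule $M_{ij}$ which is free of rank $b_{ij}$ on the left, free of rank $-b_{ji}$ on the right, and whose left and right duals are isomorphic. We put $M_{ij}=0$ if $b_{ij}\leq0$. It is a \emph{species realization} if the $E_i$ are division rings; this is \cite[Definition 2.22]{6}. It is \emph{finite-dimensional} if the $E_i$ are finite-dimensional algebras over one field which acts centrally on the $M_{ij}$.
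\end{definition}

\begin{definition}
Let $p$ be a prime and $v_p$ the $p$-adic valuation. Two vertices $i,j$ are \emph{$p$-linked} if $p\nmid b_{ij}b_{ji}$. A vertex is \emph{$p$-branching} if it is $p$-linked to at least two vertices.
\end{definition}

Observe that $p$-linked vertices satisfy $v_p(d_i)=v_p(d_j)$.

\begin{theorem}\label{real}
Suppose that, for each prime $p$, the integers $v_p(d_j)$ with $j$ a $p$-branching vertex all have the same parity. Then $B$ has a finite-dimensional species realization, over a field of characteristic zero, with a non-degenerate potential.
\end{theorem}

Multiplying $D$ by finitely many primes, we may and will assume that
\begin{equation}\label{even}
v_p(d_j)\text{ is even whenever $j$ is $p$-branching.}
\end{equation}

We first construct the division algebras. Let $d=\lcm(d_1,\ldots,d_n)$, and for each prime $p\mid d$ let $\zeta_p\in\mathbb{C}$ be a primitive $p$-th root of unity. Consider the skew polynomial ring over $\mathbb{C}$ in variables $\xi_{p,r}$, $1\leq r\leq v_p(d)$, in which
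$$\xi_{p,2s}\,\xi_{p,2s-1}=\zeta_p\,\xi_{p,2s-1}\,\xi_{p,2s}$$
and all other pairs of variables commute. It is a domain, the elements $t_{p,r}=\xi_{p,r}^p$ are central, and the monomials in which each $\xi_{p,r}$ has exponent less than $p$ form a basis over $\mathbb{C}[t_{p,r}]$. Extending scalars to the uncountable field $F=\mathbb{C}(t_{p,r})$, we obtain a division algebra of dimension $d$ over $F$.

For $m\mid d$, let $\Delta_m$ be the $F$-subalgebra generated by the $\xi_{p,r}$ with $r\leq v_p(m)$. It is a division algebra of dimension $m$, and $\Delta_m\subseteq\Delta_{m'}$ if $m\mid m'$. Its centre is spanned by the central monomials. So the centre is generated by the unpaired variables, namely the $\xi_{p,v_p(m)}$ with $v_p(m)$ odd. We put $E_i=\Delta_{d_i}$.

{\bf Notation.} If $v_p(d_i)$ is odd, we write $z_{i,p}=\xi_{p,v_p(d_i)}$. We let $\sigma_{i,p}$ be the $F$-automorphism of $E_i$ which multiplies $z_{i,p}$ by $\zeta_p$ and fixes the other variables. We denote by $\pi_{ij}$ the set of primes $p$ for which $v_p(d_i)=v_p(d_j)$ is odd, and we put $G_{ij}=\prod_{p\in\pi_{ij}}\langle\zeta_p\rangle$.

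\begin{lemma}\label{simples}
The isomorphism classes of simple $E_i$-$E_j$-bimodules $L_\omega$ are indexed by the elements $\omega\in G_{ij}$, in such a way that $z_{i,p}\,y=\omega_p\,y\,z_{j,p}$ for all $y\in L_\omega$ and $p\in\pi_{ij}$. Every $L_\omega$ has dimension $\lcm(d_i,d_j)$ over $F$.
\end{lemma}

\begin{proof}
The centre of the semisimple algebra $E_i\otimes_FE_j^{op}$ is the tensor product of the centres of $E_i$ and $E_j$. These fields are generated by roots of independent variables, and the generators common to both are the $z_{i,p}=z_{j,p}$ with $p\in\pi_{ij}$. Hence their tensor product is a product of $|G_{ij}|$ fields, distinguished by the values $\omega_p$ of the elements $z_{i,p}\otimes z_{j,p}^{-1}$. This proves the first assertion.

The dimension of any bimodule is divisible by $d_i$ and by $d_j$. Therefore the bimodule $\Delta_{\lcm(d_i,d_j)}$ is simple. Twisting its left action by the $\sigma_{i,p}$, $p\in\pi_{ij}$, produces all the $L_\omega$.
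\end{proof}

We may therefore regard a class of $E_i$-$E_j$-bimodules as a function $G_{ij}\to\mathbb{Z}$. Duality replaces $\omega$ by $\omega^{-1}$. For $p\in\pi_{ij}$, a class is called \emph{$p$-invariant} if this function does not depend on $\omega_p$. By Lemma \ref{simples}, this is equivalent to invariance under twisting on the left by $\sigma_{i,p}$, and also to invariance under twisting on the right by $\sigma_{j,p}$. If $v_p(d_i)$ is odd and $p\notin\pi_{ik}$, the same lemma shows that twisting by $\sigma_{i,p}$ fixes every class of $E_i$-$E_k$-bimodules.

\begin{definition}
A family $(x_{ij})$ with $x_{ii}=0$ and $x_{ji}=-x_{ij}^*$ is \emph{balanced} if, for all $i\neq j$,
\begin{enumerate}[(i)]
\item any two values of the function $x_{ij}$ differ by at most $1$;
\item $x_{ij}$ is $p$-invariant for every $p\in\pi_{ij}$ such that $i$ and $j$ are not $p$-linked in the fixed matrix $B$.
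\end{enumerate}
\end{definition}

\begin{prop}\label{bal}
A balanced family is coherent, and its mutations are balanced.
\end{prop}

\begin{proof}
By (i), no $x_{ij}$ takes both a positive and a negative value. This gives coherence. In view of (\ref{rule}), it remains to show that $x_{ik}x_{kj}$ is a constant function on $G_{ij}$ whenever $i,j,k$ are distinct. That is, we must show that it is $p$-invariant for every $p\in\pi_{ij}$.

If $p\notin\pi_{ik}$, the left twist by $\sigma_{i,p}$ fixes $x_{ik}$, hence it fixes the product. If $p\in\pi_{ik}$, then $p\in\pi_{kj}$ and $v_p(d_k)$ is odd. By (\ref{even}), $k$ is not $p$-linked to both $i$ and $j$. By (ii), one of $x_{ik}$, $x_{kj}$ is $p$-invariant. So the product is fixed by the left twist by $\sigma_{i,p}$ or by the right twist by $\sigma_{j,p}$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
For $i\to j$, the number $c=d_ib_{ij}/\lcm(d_i,d_j)$ is a positive integer. For $p\in\pi_{ij}$ we have $v_p(c)=v_p(b_{ij})=v_p(b_{ji})$, so $p$ divides $c$ exactly when $i$ and $j$ are not $p$-linked. Write $G_{ij}=G'\times G''$, where $G''$ is the product of the factors belonging to these primes. Then $|G''|$ divides $c$. Choose a function $G'\to\mathbb{Z}^{\geq0}$ with sum $c/|G''|$ whose values differ by at most $1$. Let $M_{ij}$ be the bimodule whose class is its pullback to $G_{ij}$.

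By Lemma \ref{simples}, $\dim_FM_{ij}=d_ib_{ij}=-d_jb_{ji}$. Thus $M=\bigoplus M_{ij}$ is a species realization of $B$, and $x(M)$ is balanced. By Proposition \ref{bal}, $x(M)$ is coherent along every sequence. Theorem \ref{crit} provides a non-degenerate potential.
\end{proof}

The monomial bases of the $E_i$ are semi-multiplicative in the sense of \cite[Section 7]{1}. So these realizations also belong to the mutation theory of that paper.

\begin{corollary}\label{cases}
The matrix $B$ has a finite-dimensional species realization with a non-degenerate potential in each of the following cases.
\begin{enumerate}[(a)]
\item For each prime $p$, the values which occur at least three times among $v_p(d_1),\ldots,v_p(d_n)$ all have the same parity.
\item $n\leq5$.
\item Every product $d_id_j$ is a square.
\item $d_j$ divides $b_{ij}$ for all $i,j$.
\end{enumerate}
\end{corollary}

\begin{proof}
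If $j$ is $p$-branching, the value $v_p(d_j)$ occurs at least three times. This gives (a), and (b) and (c) are special cases of (a). In case (d), which is the one treated in \cite{1,8} and contains that of \cite{7}, every $p$-branching vertex $j$ has $v_p(d_j)=0$.
\end{proof}

\begin{example}
Take the cycle $1\to2\to3\to4\to1$ with weights $(6,2,6,3)$ and the smallest possible entries; compare \cite[Section 3]{6}. The normalization (\ref{even}) gives the weights $(36,12,36,18)$. Then $E_1=E_3$ is a central division algebra of degree six, and $E_2$, $E_4$ are the centralizers of a cubic and of a quadratic subfield. We get $M_{12}\otimes M_{23}\cong E_1^3$ and $M_{34}\otimes M_{41}\cong E_1^2$, so the second bimodule can be cancelled against the first. With cyclic extensions of degrees $(6,2,6,3)$, these would be sums of twists by a coset of order three and a coset of order two, and the cancellation would be impossible.
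\end{example}

\section{Mutable realizations}\label{s5}
From now on there is no base field, and realizations are as in Definition \ref{defreal}. Bimodules which are free of finite rank on both sides and have isomorphic duals form a class closed under direct sums, tensor products and duals. For such a bimodule $U$, with dual $U^*$, we have $U^{**}\cong U$ and isomorphisms of groups of bimodule morphisms
\begin{equation}\label{adj}
\Hom(X\otimes U,Y)\cong\Hom(X,Y\otimes U^*),\qquad\Hom(U\otimes X,Y)\cong\Hom(X,U^*\otimes Y).
\end{equation}
All our bimodules have finite length, so the Krull--Schmidt theorem applies.

\begin{definition}\label{mutable}
Let $M$ be a realization of $B$, and let $B'=\mu_kB$ be the matrix mutation of \cite{5}. A realization $M'$ of $B'$ over the same rings is a \emph{mutation} of $M$ at $k$ if $M'_{ik}\cong M_{ki}^*$ and $M'_{ki}\cong M_{ik}^*$ for all $i$, and
$$M_{ij}\oplus(M_{ik}\otimes M_{kj})\cong M'_{ij}\oplus\bigl(M_{ji}\oplus(M_{jk}\otimes M_{ki})\bigr)^*$$
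for all $i,j\neq k$ with $b'_{ij}\geq0$. We say that $M$ is \emph{mutable} if it can be mutated along every finite sequence.
\end{definition}

A mutation is unique up to isomorphism when it exists. Put $x_{ij}=[M_{ij}]-[M_{ji}^*]$, now in the free abelian group on the indecomposable bimodules. The definition then says that (\ref{rule}) holds, and that $x'_{ij}$ has the sign of $b'_{ij}$. In particular $x'_{ij}=0$ when $b'_{ij}=0$.

\begin{rem}\label{nec}
Consider any theory in which a mutation is obtained from $\mu_kM$ by removing a summand of the form $U\oplus U^*$, and in which non-degeneracy means that all mutations are $2$-acyclic. Then a realization with a non-degenerate potential is mutable. Also, a mutable realization of $B$ restricts to a mutable realization of each principal submatrix.
\end{rem}

A bimodule which is free of rank one on both sides is given by an isomorphism between the two rings, so it is invertible and its dual is its inverse. We will use such bimodules to identify rings; their class is then $1$. The centre of a ring $R$ is denoted by $Z(R)$.

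\begin{lemma}\label{centre}
Let $R,S$ be semisimple rings, and let $U\neq0$ be an $R$-$S$-bimodule, free of finite rank on both sides, with isomorphic duals. Let $C$ be its ring of bimodule endomorphisms, and regard $Z(R)$ and $Z(S)$ as subrings of $C$.
\begin{enumerate}[(a)]
\item If $U\otimes U^*\cong R^N$, then $C$ is semisimple, free of rank $N$ over $Z(R)$, and $Z(C)=Z(S)$.
\item If moreover $U^*\otimes U\cong S^N$, then $N$ is a square.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $T=\End(U_S)$ is a matrix ring over $S$. It contains $R$, and $C$ is the centralizer of $R$ in $T$. As an $R$-$R$-bimodule, $T\cong U\otimes U^*\cong R^N$. So $T$ has a left $R$-basis $c_1,\ldots,c_N$ contained in $C$. It follows that $C=\bigoplus_aZ(R)c_a$ and $T=R\otimes_{Z(R)}C$. Hence $Z(C)=Z(T)=Z(S)$. The ring $C$ is artinian, and a nilpotent ideal of $C$ generates a nilpotent ideal of $T$, so $C$ is semisimple. This proves (a).

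Under the hypothesis of (b), the symmetric argument gives $Z(C)=Z(R)$. If $e$ is a primitive idempotent of $Z(R)$, then $Ce$ is a central simple algebra of dimension $N$ over the field $Z(R)e$. Therefore $N$ is a square.
\end{proof}

\section{Two matrices of order six}\label{s6}
Consider the matrices
$$B_1=\begin{pmatrix}
0&1&-3&-2&2&0\\
-1&0&3&2&-2&0\\
1&-1&0&0&0&0\\
1&-1&0&0&1&-3\\
-1&1&0&-1&0&3\\
0&0&0&1&-1&0
\end{pmatrix},\qquad
B_2=\begin{pmatrix}
0&1&-1&0&2&-4\\
-1&0&1&-2&0&2\\
1&-1&0&4&-2&0\\
0&1&-2&0&1&-1\\
-1&0&1&-1&0&1\\
2&-1&0&1&-1&0
\end{pmatrix},$$
with weights $(1,1,3,2,2,6)$ and $(1,1,1,2,2,2)$, respectively. Both contain the triangles $1\to2\to3\to1$ and $4\to5\to6\to4$. The remaining arrows of $B_1$ are $1\to5\to2\to4\to1$. Those of $B_2$ are $1\to5\to3\to4\to2\to6\to1$.

\begin{lemma}\label{cubic}
Let $R\subset G$ be division rings such that $G$ has dimension $3$ over $R$ on both sides. Suppose that $G\cong R\oplus X$ as $R$-$R$-bimodules.
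\begin{enumerate}[(a)]
\item If $X$ is simple, then $X$ is a quotient of $X\otimes X$.
\item Otherwise $X\cong\theta\oplus\theta^{\otimes2}$, where $\theta$ is invertible and $\theta^{\otimes3}\cong R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The summand isomorphic to $R$ is generated by an element $c$ centralizing $R$. Multiplying by $c^{-1}$, we may assume that $G=R\oplus X$ is an internal direct sum. Note that $X$ has dimension $2$ on both sides.

For $0\neq y\in X$, the right subspace $yX$ has dimension $2$, so it is not contained in $R$. Thus multiplication induces a non-zero morphism $X\otimes X\to G/R\cong X$. This proves (a).

A proper non-zero subbimodule $\theta$ of $X$ has dimension $1$ on both sides, so $\theta=Rg=gR$ with $g\notin R$. If $g^2\in R+Rg$, then $R+Rg$ is an intermediate division ring of dimension $2$ over $R$, which is impossible. Therefore $G=R\oplus Rg\oplus Rg^2$, and $X\cong\theta\oplus\theta^{\otimes2}$. Multiplication gives an isomorphism $G\otimes\theta\cong G$, and comparing summands we get $\theta^{\otimes3}\cong R$.
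\end{proof}

\begin{theorem}\label{B1}
The matrix $B_1$ has no mutable species realization. More precisely, every species realization fails to mutate along some sequence of length at most two.
\end{theorem}

\begin{proof}
Suppose that $M$ can be mutated along all these sequences. Identify $E_1=E_2=R$ by means of $M_{12}$, and $E_4=E_5=S$ by means of $M_{45}$. Put $U=M_{24}$ and $V=M_{15}$. These $R$-$S$-bimodules have dimension $2$ on the left and $1$ on the right, so they and their duals are simple.

Mutation at $2$ makes $b_{14}$ and $b_{13}$ zero, and mutation at $4$ makes $b_{25}$ and $b_{65}$ zero. Hence
$$M_{41}\cong U^*,\qquad M_{31}\cong M_{23}^*,\qquad M_{52}\cong U^*,\qquad M_{64}\cong M_{56}^*.$$
Put $X=V\otimes U^*$ and $Y=U^*\otimes V$. Mutation at $5$ followed by mutation at $3$ turns $b_{12}$ into $1+2-3=0$. Mutation at $1$ followed by mutation at $6$ does the same to $b_{45}$. Therefore
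$$R\oplus X\cong M_{23}\otimes M_{23}^*,\qquad S\oplus Y\cong M_{56}\otimes M_{56}^*.$$
In particular $X\cong X^*$. Since $M_{23}$ has right dimension $1$, the bimodule $M_{23}\otimes M_{23}^*$ is the division ring $E_3$, which contains $R$ and has dimension $3$ over it on both sides. The same holds for $M_{56}\otimes M_{56}^*$, $E_6$ and $S$. So Lemma \ref{cubic} applies to $X$ and to $Y$.

{\bf Claim.} $X$ and $Y$ are simple.

{\bf Proof of the Claim.} Suppose that $X\cong\theta\oplus\theta^{\otimes2}$. By (\ref{adj}), there are non-zero morphisms from the simple bimodules $\theta\otimes U$ and $\theta^{\otimes2}\otimes U$ to $V$. Thus $\theta\otimes U\cong V\cong\theta^{\otimes2}\otimes U$, and so $U\cong\theta\otimes U\cong V$. In the same way, $U\cong V$ if $Y$ is not simple.

But if $U\cong V$, then $X\cong U\otimes U^*$ contains $R$, by (\ref{adj}). In Lemma \ref{cubic}(b), one of $\theta$, $\theta^{\otimes2}$ is then isomorphic to $R$, and hence both are. Thus $U\otimes U^*\cong R^2$, and likewise $U^*\otimes U\cong S^2$. This contradicts Lemma \ref{centre}(b), and the claim is proved.

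By Lemma \ref{cubic}(a), $X$ is a quotient of
$$X\otimes X\cong X\otimes X^*\cong V\otimes U^*\otimes U\otimes V^*.$$
Each of $U^*\otimes U$, $V^*\otimes V$ and $V\otimes V^*$ has dimension $2$ on both sides and contains the regular bimodule. So each has two composition factors, both invertible. Let $S$ and $\eta$ be those of $U^*\otimes U$. Then $X$ is a composition factor of $V\otimes V^*$ or of $V\otimes\eta\otimes V^*$. As $X$ has dimension $2$, it follows that $V\otimes\eta\otimes V^*\cong X=V\otimes U^*$.

By (\ref{adj}), there is a non-zero morphism $V^*\otimes V\otimes\eta\otimes V^*\to U^*$. The composition factors of its domain have the form $\gamma\otimes V^*$ with $\gamma$ invertible. Hence $U^*\cong\gamma\otimes V^*$ for such a $\gamma$. Then $Y\cong\gamma\otimes V^*\otimes V$ is not simple, contrary to the Claim.
\end{proof}

The preceding proof uses cancellation only where an entry of the matrix becomes zero. It does use that the rings are division rings. For the semisimple algebras allowed in \cite{1} we use the second matrix.

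\begin{theorem}\label{B2}
The matrix $B_2$ has no mutable finite-dimensional realization.
\end{theorem}

\begin{proof}
Suppose that it has one, over a field $F$. Identify $E_1=E_2=E_3=R$ and $E_4=E_5=E_6=S$ in such a way that $x_{12}=x_{23}=1$ and $x_{45}=x_{56}=1$. Put $u=x_{15}$ and $v=x_{26}$. The mutations at $2$, $5$, $1$ and $4$ make, respectively, $b_{13}$, $b_{46}$, $b_{35}$ and $b_{62}$ zero. By (\ref{rule}),
$$x_{31}=1,\qquad x_{64}=1,\qquad x_{53}=u^*,\qquad x_{42}=v^*.$$

Let $B'=\mu_5B_2$. Then $b'_{13}=1$, $b'_{61}=1$, $b'_{34}=2$ and $b'_{46}=b'_{14}=b'_{36}=0$, while $x'_{13}=uu^*-1$. The classes at the vertex $2$ are unchanged. Mutating $B'$ at $2$ makes $b'_{16}$ and $b'_{43}$ zero, so $x'_{61}=v^*$ and $x'_{34}=v$.

Now let $B''=\mu_4\mu_6B'$. Then $b''_{13}=b''_{32}=b''_{21}=1$, and
$$x''_{13}=uu^*-1,\qquad x''_{32}=x''_{21}=vv^*-1.$$
So $vv^*-1$ is the class of an invertible bimodule. It is self-dual, hence its square is $1$. Mutating $B''$ at $2$ makes $b''_{31}$ zero. Therefore $uu^*-1=(vv^*-1)^2=1$, that is, $uu^*=2$.

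Interchanging $i$ and $i+3$, for $i=1,2,3$, preserves the arrows of $B_2$ and the products $b_{ij}b_{ji}$. It replaces $x_{15}=u$ by $x_{42}=v^*$. The same computation with these indices gives $v^*v=2$.

Apply Lemma \ref{centre}(a) to $M_{15}$. The algebra $C$ has rank $2$ over $Z(R)$, so it is commutative and equals $Z(S)$. Thus $\dim_FZ(S)=2\dim_FZ(R)$. Applied to $M_{42}$, the lemma gives $\dim_FZ(R)=2\dim_FZ(S)$. This is a contradiction.
\end{proof}

\begin{theorem}\label{main}
For a positive integer $n$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $n\leq5$.
\item Every skew-symmetrizable matrix of order $n$ has a finite-dimensional species realization, in characteristic zero, with a non-degenerate potential.
\item Every skew-symmetrizable matrix of order $n$ has a mutable species realization.
\item Every skew-symmetrizable matrix of order $n$ has a mutable finite-dimensional realization.
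\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{cases}(b), (i) implies (ii). By Remark \ref{nec}, (ii) implies (iii) and (iv). If $n\geq6$, any skew-symmetrizable matrix of order $n$ having $B_1$ as a principal submatrix violates (iii), and any one having $B_2$ as a principal submatrix violates (iv).
\end{proof}

\section{Sets of weights}\label{s7}
We now show that the parity condition of Theorem \ref{real} is necessary for every pair of weights, provided that they are repeated often enough. The use of parallel paths to force isomorphisms between arrows is borrowed from Demonet's example \cite[Section 12]{2}.

\begin{theorem}\label{six}
Suppose that two integers $a,b$, whose product is not a square, each occur at least six times on the diagonal of $D$. Then some matrix with skew-symmetrizer $D$ has no mutable realization over any semisimple rings.
\end{theorem}

\begin{proof}
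Put $r=b/\gcd(a,b)$, $s=a/\gcd(a,b)$ and $N=rs$. Then $N$ is not a square, and in particular $N\geq2$. By Remark \ref{nec}, we may assume that the vertices are $1,\ldots,6$, of weight $a$, and $1',\ldots,6'$, of weight $b$. Define $B$ by listing its positive entries:
$$b_{12}=2,\qquad b_{2i}=b_{i1}=1\ \ (i=3,4,5),\qquad b_{26}=N,\qquad b_{61}=N-1,$$
$$b_{j'i'}=b_{ij}\ \ (1\leq i,j\leq6,\ b_{ij}>0),\qquad b_{66'}=r,\qquad b_{6'2}=b_{2'6}=s.$$
Suppose that $M$ is a mutable realization of $B$.

For $i=3,4,5$, let $\theta_i=(x_{2i}x_{i1})^*$. Mutating at any two vertices $i,j$ among $3,4,5$ makes $b_{12}$ zero, so $x_{12}=\theta_i+\theta_j$. Hence $\theta_3=\theta_4=\theta_5$. Using this invertible bimodule to identify $E_1=E_2=R$, we get $x_{12}=2$.

Next consider the triangle $1\to2\to6\to1$, and put $y_N=x_{26}$ and $y_{N-1}=x_{61}^*$. Mutation at $1$ gives
$$x'_{21}=2,\qquad x'_{16}=y_{N-1},\qquad (x'_{62})^*=2y_{N-1}-y_N.$$
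This is a triangle of the same form, with $1$ and $2$ interchanged and $N$ replaced by $N-1$. Mutating alternately at $1$ and $2$, we obtain classes $y_m$ of $R$-$E_6$-bimodules of rank $m$ on both sides, for $N\geq m\geq0$, such that $y_{m-2}=2y_{m-1}-y_m$. Since $y_0=0$, it follows that $y_N=Ny_1$. Using $y_1$ to identify $E_6$ with $R$, we get $x_{26}=N$. The same argument with all arrows reversed identifies $E_{2'}=E_{6'}=S$ in such a way that $x_{6'2'}=N$.

Let $U=M_{66'}$ and $u=[U]$. Mutation at $6'$ makes $b_{62}$ zero, so $u\,x_{6'2}=N$. Mutation at $2$ turns $b_{6'6}$ into $s(N-1)>0$, so $Nx_{6'2}-u^*$ is positive. Multiplying on the left by $u$, we see that $U\otimes U^*$ is a direct summand of the bimodule $R^{N^2}$. It is therefore a direct sum of simple factors of $R$. As it is free of rank $N$ on the left, $U\otimes U^*\cong R^N$.

Similarly, mutation at $6$ gives $x_{2'6}\,u=N$, and mutation at $2'$ shows that $Nx_{2'6}-u^*$ is positive. Multiplying on the right by $u$, we obtain $U^*\otimes U\cong S^N$. By Lemma \ref{centre}(b), $N$ is a square, a contradiction.
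\end{proof}

\begin{corollary}
For a set $\mathcal{D}$ of positive integers, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item The product of any two elements of $\mathcal{D}$ is a square.
\item Every matrix having a skew-symmetrizer with entries in $\mathcal{D}$ has a species realization with a non-degenerate potential.
\item Every such matrix has a mutable realization over semisimple rings.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Corollary \ref{cases}(c), Remark \ref{nec} and Theorem \ref{six}.
\end{proof}

\begin{rem}\label{open}
One may ask whether condition (a) of Corollary \ref{cases} is also necessary for all matrices with a given skew-symmetrizer $D$ to have finite-dimensional realizations with non-degenerate potentials. By Theorem \ref{B2}, this is so when all $d_i\in\{1,2\}$. By Theorem \ref{six}, it is so when every entry of $D$ occurs at least six times. We have not been able to decide it for arbitrary $D$.
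\end{rem}

\end{document}
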